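\documentclass[11pt]{article}

\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\def\les{\lesssim}

\begin{document}
\title{A Short Proof of the Invariance Principle\\ for Brownian Motion in Random Scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gu and Bal's invariance principle for Brownian motion in a Gaussian or Poissonian scenery, in every dimension. It\^o's formula is applied to a corrector whose range of dependence is slightly smaller than the diffusive scale. One argument then covers the critical dimension $d=2$, the dimensions $d\geq3$ and the degenerate case, with no estimate on the self-intersections of the path.
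\end{abstract}

\section{Introduction}

Let $V$ be a stationary random potential on $\R^d$ and $B$ an independent Brownian motion. This paper concerns the long time behavior of $\int_0^tV(B_s)ds$, known as Brownian motion in random scenery.

The lattice model goes back to Kesten and Spitzer \cite{KS}, who found non-Gaussian limits in dimension one. In dimension two, Bolthausen \cite{Bo} obtained a Brownian limit at the scale $(n\log n)^{\frac12}$. His proof conditions on the walk and bounds the variance of its number of self-intersections; see \cite{DU} for the sharp form of that bound.

In the continuum, piecewise constant potentials were treated in \cite{RD} and one-dimensional mixing potentials in \cite{PP}, while the theorem of Kipnis and Varadhan \cite{KV} applies when $d\geq3$. Gu and Bal \cite{GB} proved the invariance principle for Gaussian and Poissonian potentials in all dimensions, the main case being $d=2$. They also condition on the path. To show that the conditional variance concentrates, they estimate a fourfold time integral in each of its three orderings, using a family of logarithmic convolution inequalities. Further estimates handle cross terms, Poissonian cumulants of all orders, and four-point functions for tightness. The degenerate Poissonian case is deduced separately from \cite{KV}. As they observe, the martingale argument of \cite{KV} does not apply as it stands when $d=2$.

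We show that a modified martingale argument does apply, and that it replaces all of these steps. We subtract from $V$ its local average at a scale $r$. Up to a negligible smoothing, what remains is $-\frac12\Delta\Phi$, where by Newton's theorem the corrector $\Phi$ has range of dependence of order $r$. If $r\ll\sqrt n$, then at two typical times in $[0,n]$ the path sees independent values of $\nabla\Phi$, so the bracket of the martingale $\int\nabla\Phi(B_s)\cdot dB_s$ obeys a law of large numbers. When $d=2$, the discarded average has size $1/r$, so its time integral is at most of order $n/r$. This is negligible if $r\gg\sqrt{n/\log n}$. The logarithm in the normalization leaves room to meet both requirements.

Several ingredients are borrowed. The decomposition into a corrector and a martingale is that of \cite{KV}, used for this model when $d\geq3$ in \cite{GB2}. Kipnis \cite{Ki} used an $n$-dependent resolvent corrector at the scale $(n\log n)^{\frac12}$ for occupation times of the planar exclusion process. Our tightness proof is the time reversal argument of Lyons and Zheng \cite{LZ}, which is used for exclusion processes at the same critical scale in \cite{GYZ}. A compactly supported vector field joining a point mass to a local average appears, on the lattice, in the flow lemma of \cite{JM}. The short argument for the non-degenerate case $d=1$ follows \cite{KS,GB}. What we add is the use of a finite range corrector, cut off just below the diffusive scale, for the scenery problem. Only textbook results are used without proof.

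Section \ref{sec:2} describes the potentials and states the theorems. Section \ref{sec:3} treats all the cases with a Brownian limit, and section \ref{sec:4} the non-degenerate case $d=1$. Section \ref{sec:5} records a by-product, and two elementary lemmas are proved in the appendix.

Throughout, $n\geq3$, and $a\les b$ means $a\leq Cb$ with $C$ not depending on $n$. We set $a\wedge b=\min(a,b)$ and $\hat f(\xi)=\int_{\R^d}f(x)e^{-i\xi\cdot x}dx$. The expectation $\E$ is over both $V$ and $B$, and $\|Y\|=\E\{|Y|^2\}^{\frac12}$.

\section{Problem setup and main results}
\label{sec:2}

The potential $V$ is centered and stationary, with covariance $R(x)=\E\{V(x)V(0)\}$. It is of one of two types.

In the \emph{Gaussian case}, $V$ is a jointly measurable Gaussian field and $R\in\C_c(\R^d)$.

In the \emph{Poissonian case}, $\omega$ is a Poisson point process of unit intensity, $\phi\in\C_c(\R^d)$, and
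\[
V(x)=\int_{\R^d}\phi(x-y)\,(\omega(dy)-dy).
\]
Then $R(x)=\int_{\R^d}\phi(x+z)\phi(z)dz$ also belongs to $\C_c(\R^d)$.

In both cases $V$ is almost surely locally integrable, and there is $\ell<\infty$ such that the restrictions of $V$ to two sets at distance greater than $\ell$ are independent. The spectrum $\hat R$ is bounded, and by Bochner's theorem it is nonnegative and integrable. Since $R$ is even and compactly supported,
\begin{equation}
|\hat R(\xi)-\hat R(0)|=\Big|\int_{\R^d}R(x)(\cos(\xi\cdot x)-1)dx\Big|\les|\xi|^2.
\label{eq:Rhat}
\end{equation}
For real $f\in\C_c(\R^d)$, the stationary field $f*V$ has variance
\begin{equation}
v(f):=\|f*V(0)\|^2=\frac1{(2\pi)^d}\int_{\R^d}|\hat f(\xi)|^2\hat R(\xi)d\xi.
\label{eq:var}
\end{equation}

Let $B$ be a standard Brownian motion in $\R^d$, independent of $V$, and let $W$ denote a standard real Brownian motion. We prove the following two statements, which are Theorems 2.1 and 2.2 of \cite{GB}.

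\begin{theorem}
\label{thm:main}
Let $V$ be Gaussian or Poissonian, and put
\[
X_n(t)=\frac1{a(n)}\int_0^{nt}V(B_s)ds,\qquad
a(n)=\begin{cases}n^{\frac34}&d=1,\\ (n\log n)^{\frac12}&d=2,\\ n^{\frac12}&d\geq3.\end{cases}
\]
Then $X_n\Rightarrow\sigma_dZ$ in $\C([0,1])$, where:
\begin{itemize}
\item for $d=1$, $\sigma_1^2=\hat R(0)$ and $Z_t=\int_\R L_t(x)\mathcal W(dx)$, with $L_t$ the local time of $B$ and $\mathcal W$ an independent white noise;
\item for $d=2$, $\sigma_2^2=\hat R(0)/\pi$ and $Z=W$;
\item for $d\geq3$, $\sigma_d^2=\pi^{-\frac d2}\Gamma(\frac d2-1)\int_{\R^d}R(x)|x|^{2-d}dx$ and $Z=W$.
\end{itemize}
\end{theorem}

\begin{theorem}[Degenerate case]
\label{thm:deg}
Let $d=1,2$, let $V$ be Gaussian or Poissonian, and suppose that $\hat R(\xi)|\xi|^{-2}$ is integrable. Then $n^{-\frac12}\int_0^{nt}V(B_s)ds\Rightarrow\sigma W_t$ in $\C([0,1])$, where
\begin{equation}
\sigma^2=\frac4{(2\pi)^d}\int_{\R^d}\frac{\hat R(\xi)}{|\xi|^2}d\xi.
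\label{eq:sigma}
\end{equation}
\end{theorem}

\begin{remark}
\label{rem:sigma}
The hypothesis of Theorem \ref{thm:deg} forces $\hat R(0)=0$. When $d\geq3$, the expression \eqref{eq:sigma} is finite and equals $\sigma_d^2$. Indeed, both are equal to $2\int_0^\infty\E\{R(B_s)\}ds$. For the first, use $\E\{R(B_s)\}=(2\pi)^{-d}\int\hat R(\xi)e^{-s|\xi|^2/2}d\xi$. For the second, use the Green's function $\frac12\pi^{-\frac d2}\Gamma(\frac d2-1)|x|^{2-d}$ of $B$.
\end{remark}

\section{The case $d\geq2$ and the degenerate case}
\label{sec:3}

In this section $X_n(t)=(nb_n)^{-\frac12}\int_0^{nt}V(B_s)ds$, and we show that $X_n\Rightarrow\sigma W$ in the following two settings at once.
\begin{itemize}
\item \emph{Critical:} $d=2$, $b_n=\log n$ and $\sigma^2=\hat R(0)/\pi$.
\item \emph{Diffusive:} $\hat R(\xi)|\xi|^{-2}$ is integrable, $b_n=1$ and $\sigma^2$ is given by \eqref{eq:sigma}.
\end{itemize}
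By Remark \ref{rem:sigma}, this proves Theorem \ref{thm:main} for $d\geq2$, as well as Theorem \ref{thm:deg}.

\subsection{A corrector with finite range of dependence}

Fix a smooth radial probability density $\rho$ supported in the unit ball, and write $\rho_s(x)=s^{-d}\rho(x/s)$. Let
\[
r=n^{\frac12}(\log n)^{-\frac14}\geq1.
\]
Since $R$ is continuous, we can choose $\eps\in(0,\frac1n)$ with $\|V(0)-\rho_\eps*V(0)\|\leq\frac1n$. The only role of $\eps$ is to make the corrector smooth.

By Newton's theorem (Lemma \ref{lem:newton}), there is a smooth function $K$ with
\begin{equation}
-\tfrac12\Delta K=\rho_\eps-\rho_r,\qquad K(x)=0\ \text{ for }|x|\geq r,\qquad|\nabla K(x)|\les|x|^{1-d}.
\label{eq:K}
\end{equation}
The corrector is the smooth stationary field $\Phi=K*V$. It satisfies
\begin{equation}
V=-\tfrac12\Delta\Phi+U,\qquad U:=(V-\rho_\eps*V)+\rho_r*V.
\label{eq:corrector}
\end{equation}
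The dependence of $r,\eps,K,\Phi,U$ on $n$ is left implicit. The estimates we need involve the potential alone.

\begin{lemma}
\label{lem:est}
As $n\to\infty$,
\begin{align*}
&\text{\rm(i)}\ \ \|U(0)\|^2=o(b_n/n), &&\text{\rm(ii)}\ \ \|\Phi(0)\|^2=o(n),\\
&\text{\rm(iii)}\ \ \|\nabla\Phi(0)\|^2/b_n\to\sigma^2, &&\text{\rm(iv)}\ \ \E\{|\nabla\Phi(0)|^4\}\les b_n^2.
\end{align*}
\end{lemma}

\begin{proof}
(i) By the choice of $\eps$, only $\rho_r*V$ matters. By \eqref{eq:var} and \eqref{eq:Rhat},
\[
v(\rho_r)=\frac1{(2\pi r)^d}\int_{\R^d}\hat\rho(\xi)^2\hat R(\xi/r)d\xi\les r^{-d}\big(\hat R(0)+r^{-2}\big).
\]
In the critical setting this is $O(r^{-2})=O(\sqrt{\log n}/n)$. In the diffusive setting either $d\geq3$ or $\hat R(0)=0$, so it is $O(r^{-3})=o(1/n)$.

(ii) By \eqref{eq:K}, $\hat K(\xi)=2m(\xi)|\xi|^{-2}$ with $m(\xi)=\hat\rho(\eps\xi)-\hat\rho(r\xi)$. As $\hat\rho$ is a real, even Schwartz function with $\hat\rho(0)=1$, we have $|m(\xi)|\les1\wedge r^2|\xi|^2$. Hence
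\[
\|\Phi(0)\|^2\les\int_{\R^d}(r^4\wedge|\xi|^{-4})\hat R(\xi)d\xi\les r^2=o(n).
\]
The second inequality uses the boundedness of $\hat R$ in the critical setting, and $r^4\wedge|\xi|^{-4}\leq r^2|\xi|^{-2}$ in the diffusive one.

(iii) By \eqref{eq:var},
\[
\|\nabla\Phi(0)\|^2=\frac4{(2\pi)^d}\int_{\R^d}\frac{m(\xi)^2\hat R(\xi)}{|\xi|^2}d\xi.
\]
Since $m(\xi)\to1$ for $\xi\neq0$, dominated convergence settles the diffusive setting. In the critical setting, the region $|\xi|<1/r$ contributes $O(1)$ by the bound on $m$, and the region $|\xi|>1$ contributes $O(1)$ because $\hat R$ is integrable. In between,
\[
m(\xi)^2\hat R(\xi)=\hat R(0)+O\big(|\xi|^2+|r\xi|^{-2}\big),
\]
and the error term again contributes $O(1)$. Therefore
\[
\|\nabla\Phi(0)\|^2=\frac{\hat R(0)}{\pi^2}\int_{1/r\leq|\xi|\leq1}\frac{d\xi}{|\xi|^2}+O(1)=\frac{\hat R(0)}\pi\log(r^2)+O(1),
\]
and $\log(r^2)/\log n\to1$.

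(iv) Apply the fourth moment bound of Lemma \ref{lem:linear} to $f=\partial_jK$. We have $v(f)\les b_n$ by (iii). In the Poissonian case, \eqref{eq:K} also gives
\[
\|f*\phi\|_{L^\infty}\les\|\phi\|_{L^\infty}\int_{|x|<1}|x|^{1-d}dx+\|\phi\|_{L^1}\les1.
\]
So $\E\{\partial_j\Phi(0)^4\}\les b_n^2+b_n\les b_n^2$ for each $j$.
\end{proof}

\subsection{Convergence of finite dimensional distributions}

Define
\[
A_n(t)=-\frac1{2\sqrt{nb_n}}\int_0^{nt}\Delta\Phi(B_s)ds,\qquad
D_n(t)=\frac{\Phi(B_{nt})-\Phi(0)}{\sqrt{nb_n}}.
\]
By It\^o's formula,
\begin{equation}
M_n(t):=A_n(t)+D_n(t)=\frac1{\sqrt{nb_n}}\int_0^{nt}\nabla\Phi(B_s)\cdot dB_s.
\label{eq:ito}
\end{equation}
This is a continuous local martingale in the filtration generated by $V$ and $(B_s)_{s\leq nt}$.

By stationarity and the independence of $V$ and $B$, the variables $U(B_s)$ and $\Phi(B_s)$ have the laws of $U(0)$ and $\Phi(0)$. Thus \eqref{eq:corrector} and Lemma \ref{lem:est} (i), (ii) give
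\begin{equation}
\E\Big\{\sup_{t\leq1}|X_n(t)-A_n(t)|\Big\}\leq\sqrt{\frac n{b_n}}\,\|U(0)\|\to0,\qquad
\|D_n(t)\|\leq\frac{2\|\Phi(0)\|}{\sqrt{nb_n}}\to0.
\label{eq:errors}
\end{equation}
Convergence of the finite dimensional distributions of $X_n$ to those of $\sigma W$ is therefore a consequence of the next proposition.

\begin{proposition}
\label{prop:mart}
For every $t\geq0$, $\langle M_n\rangle_t\to\sigma^2t$ in $L^2$. Consequently $M_n\Rightarrow\sigma W$ in $\C([0,1])$.
\end{proposition}

\begin{proof}
Let $\eta(x)=b_n^{-1}\big(|\nabla\Phi(x)|^2-\|\nabla\Phi(0)\|^2\big)$, so that
\[
\langle M_n\rangle_t=t\,\frac{\|\nabla\Phi(0)\|^2}{b_n}+\int_0^t\eta(B_{ns})ds.
\]
The first term tends to $\sigma^2t$ by Lemma \ref{lem:est} (iii). The variable $\eta(x)$ is centered, has variance $O(1)$ by Lemma \ref{lem:est} (iv), and depends only on the potential within distance $r$ of $x$. Hence $|\E\{\eta(x)\eta(y)\}|\les1_{|x-y|\leq2r+\ell}$. Averaging first over $V$ and then using Brownian scaling, we get
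\[
\Big\|\int_0^t\eta(B_{ns})ds\Big\|^2\les\int_0^t\!\!\int_0^t\Pb\Big(|B_s-B_u|\leq\frac{2r+\ell}{\sqrt n}\Big)dsdu.
\]
Since $r/\sqrt n\to0$, this tends to zero by bounded convergence.

The second assertion follows from the martingale central limit theorem \cite[Chapter 7, Theorem 1.4]{EK}: if continuous local martingales start from $0$ and their brackets converge in probability to $\sigma^2t$ for each $t$, with $\sigma\geq0$ constant, then they converge weakly to $\sigma W$.
\end{proof}

\subsection{Tightness}

\begin{proposition}
\label{prop:tight}
The sequences $A_n$ and $X_n$ are tight in $\C([0,1])$.
\end{proposition}

\begin{proof}
By \eqref{eq:errors} it is enough to consider $A_n$. We reverse time as in \cite{LZ}. Set
\[
B_s^*=B_{n-s}-B_n\quad(0\leq s\leq n),\qquad\Phi^*(x)=\Phi(x+B_n).
\]
Then $B^*$ is a Brownian motion on $[0,n]$, and by stationarity the conditional law of $\Phi^*$ given $B$ is the law of $\Phi$. So $(\Phi^*,B^*)$ has the law of $(\Phi,B|_{[0,n]})$.

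Define $A_n^*$ and $D_n^*$ from $(\Phi^*,B^*)$ by the same formulas as $A_n$ and $D_n$. Then $M_n^*:=A_n^*+D_n^*$ has the law of $M_n$ on $[0,1]$. Since $\Phi^*(B_s^*)=\Phi(B_{n-s})$, and likewise for $\Delta\Phi$,
\[
A_n^*(1)-A_n^*(1-t)=A_n(t),\qquad D_n^*(1)-D_n^*(1-t)=-D_n(t).
\]
Adding these identities to \eqref{eq:ito} cancels $D_n$:
\[
2A_n(t)=M_n(t)+M_n^*(1)-M_n^*(1-t).
\]
Both $M_n$ and $M_n^*$ are tight by Proposition \ref{prop:mart}, hence so is $A_n$.
\end{proof}

This proves $X_n\Rightarrow\sigma W$ in both settings.

\section{Non-degenerate case when $d=1$}
\label{sec:4}

It remains to prove Theorem \ref{thm:main} for $d=1$, where $X_n(t)=n^{-\frac34}\int_0^{nt}V(B_s)ds$.

\subsection{Convergence of finite dimensional distributions}

Fix $t_1,\ldots,t_N\in[0,1]$ and $\alpha_1,\ldots,\alpha_N\in\R$. The function $g=\sum_j\alpha_jL_{t_j}$ almost surely belongs to $\C_c(\R)$ \cite[Chapter VI]{RY}. By Brownian scaling and the occupation formula, $\sum_j\alpha_jX_n(t_j)$ has the law of
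\[
n^{\frac14}\int_\R V(\sqrt nx)g(x)dx=f_n*V(0),\qquad f_n(x):=n^{-\frac14}g(-x/\sqrt n).
\]
Condition on $B$. By \eqref{eq:var}, dominated convergence and Plancherel's identity,
\[
v(f_n)=\frac1{2\pi}\int_\R|\hat g(\xi)|^2\hat R(\xi/\sqrt n)d\xi\to\hat R(0)\int_\R g^2dx.
\]
In the Poissonian case, moreover, $\|f_n*\phi\|_{L^\infty}\leq n^{-\frac14}\|g\|_{L^\infty}\|\phi\|_{L^1}\to0$. Applying Lemma \ref{lem:linear} and then averaging over $B$ by bounded convergence, we obtain
\[
\E\Big\{\exp\Big(i\sum_j\alpha_jX_n(t_j)\Big)\Big\}\to\E\Big\{\exp\Big(-\frac{\hat R(0)}2\int_\R g^2dx\Big)\Big\}
=\E\Big\{\exp\Big(i\sigma_1\sum_j\alpha_jZ_{t_j}\Big)\Big\}.
\]

\subsection{Tightness}

The density of $B_u$ is at most $u^{-\frac12}$, so $|\E\{R(B_u)\}|\leq\|R\|_{L^1}u^{-\frac12}$. For $s<t$ this gives
\[
\|X_n(t)-X_n(s)\|^2\les n^{-\frac32}\int_{ns}^{nt}\!\!\int_{ns}^{nt}|u-u'|^{-\frac12}dudu'\les(t-s)^{\frac32}.
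\]
Since $X_n(0)=0$ and the exponent exceeds $1$, Kolmogorov's criterion \cite[Theorem 12.3]{Bi} shows that $X_n$ is tight. Theorem \ref{thm:main} is now proved in all dimensions.

\section{Conclusions and discussions}
\label{sec:5}

The dimension $d=2$ can be treated by the same argument as the diffusive cases. Its logarithm comes from the integral of $|\xi|^{-2}$ over $1/r\leq|\xi|\leq1$, whose leading order does not change when $r$ is taken slightly below $\sqrt n$.

The proof also gives more than annealed convergence: in both settings of section \ref{sec:3}, the conditional law of $X_n$ given $V$ converges in probability to the law of $\sigma W$. Indeed, $D_n=M_n-A_n$ is tight, so \eqref{eq:errors} implies $\sup_{t\leq1}|X_n(t)-M_n(t)|\to0$ in probability. Every subsequence has a further subsequence along which, almost surely, this supremum tends to zero and $\langle M_n\rangle_t\to\sigma^2t$ for all rational $t$, hence for all $t$ by monotonicity. For fixed $V$, the process $M_n$ is still a local martingale. So along that subsequence the martingale central limit theorem applies for almost every $V$, which proves the claim.

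Whether the Kipnis--Varadhan approach could yield this mode of convergence when $d=2$ was left open in \cite[Section 2.3]{GB2}. For planar random walks in i.i.d.\ sceneries, almost sure convergence is known by a different method \cite{GPS}.

\appendix
\section{Technical lemmas}

\begin{lemma}[Newton's theorem]
\label{lem:newton}
For $0<\eps<r$ and every $d\geq1$, there is a smooth function $K$ satisfying \eqref{eq:K}, with a constant depending only on $d$.
\end{lemma}

\begin{proof}
Convolving $\rho_\eps-\rho_r$ with the radial fundamental solution of $-\frac12\Delta$ gives a smooth radial solution $K_0(x)=k(|x|)$ of the equation. By the divergence theorem,
\[
|S^{d-1}|\,s^{d-1}k'(s)=-2\int_{|y|<s}(\rho_\eps-\rho_r)(y)dy,
\]
where $|S^0|=2$. The right side is at most $2$ in absolute value and vanishes for $s\geq r$. Take $K=K_0-k(r)$.
\end{proof}

\begin{lemma}
\label{lem:linear}
Let $f\in\C_c(\R^d)$ be real, $Y=f*V(0)$ and $v=v(f)$. Put $\kappa=0$ in the Gaussian case and $\kappa=\|f*\phi\|_{L^\infty}$ in the Poissonian case. Then
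\[
\E\{Y^4\}\leq3v^2+\kappa^2v,\qquad\big|\E\{e^{iY}\}-e^{-v/2}\big|\leq\kappa v/6.
\]
\end{lemma}

\begin{proof}
In the Gaussian case $Y$ is a centered normal variable of variance $v$, and both claims are clear. In the Poissonian case $Y=\int h(y)(\omega(dy)-dy)$ with $h(y)=f*\phi(-y)$, and the exponential formula for Poisson processes reads
\[
\E\{e^{i\theta Y}\}=\exp\Big(\int_{\R^d}(e^{i\theta h}-1-i\theta h)dy\Big).
\]
Differentiating at $\theta=0$ gives $v=\int h^2dy$ and $\E\{Y^4\}=3v^2+\int h^4dy\leq3v^2+\kappa^2v$. At $\theta=1$, the exponent has nonpositive real part and differs from $-v/2$ by at most $\frac16\int|h|^3dy\leq\kappa v/6$. The second claim follows because $e^z$ is $1$-Lipschitz on $\{\mathrm{Re}\,z\leq0\}$.
\end{proof}

\end{document}
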